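\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}

\title{A Fredholm Index Proof of the Borsuk-Ulam Theorem for Natsume-Olsen Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of B. Passer says that a unital $*$-homomorphism between Natsume-Olsen spheres of equal dimension has degree $1$ modulo $k$ whenever it commutes with a free rotation of order $k$. We give a short proof, which consists of taking Fredholm indices on the two sides of one matrix identity. It needs no deformation theory, no $KK$-theory, and no prior knowledge of the commutative case. The same computation proves Passer's theorem on invariant matrices, and it applies to maps which intertwine two different rotations.
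\end{abstract}

\section{Introduction}\label{sec:intro}

In one of its strong forms, the Borsuk-Ulam theorem says that a continuous self-map of a sphere which commutes with $x \mapsto -x$ has odd degree. On $\Sp^{2n-1} \subset \C^n$, one may replace the antipodal map by any rotation that multiplies each coordinate by a primitive $k$th root of unity, and the degree is then $1$ modulo $k$.

B. Passer showed in \cite{pa16} that this remains true for the noncommutative spheres $C(\Sp^{2n-1}_\rho)$ of T. Natsume and C. L. Olsen (\cite{na97}), whose coordinates $z_1, \ldots, z_n$ commute only up to unimodular scalars. These $C^*$-algebras have $K_1 \cong \Z$, the integer attached to an invertible matrix being minus the index of a Toeplitz operator. A unital $*$-homomorphism $\Phi$ between two of them therefore acts on $K_1$ as multiplication by an integer $\deg \Phi$. Fix $k \geq 2$ and primitive $k$th roots of unity $\alpha_1, \ldots, \alpha_n$, and on each sphere let $R_\alpha$ be the automorphism $z_j \mapsto \alpha_j z_j$. The main results of \cite{pa16} are the following.

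\begin{thm}[Passer]\label{thm:main}
If a unital $*$-homomorphism $\Phi: C(\Sp^{2n-1}_\rho) \to C(\Sp^{2n-1}_\omega)$ satisfies $\Phi \circ R_\alpha = R_\alpha \circ \Phi$, then $\deg \Phi \equiv 1 \pmod k$. In particular, $\Phi_*$ is nonzero on $K_1$.
\end{thm}

\begin{thm}[Passer]\label{thm:fixed}
If $M \in GL_d(C(\Sp^{2n-1}_\rho))$ satisfies $U R_\alpha(M) U^* = M$ for a scalar unitary matrix $U$ with $U^k = I$, then $k$ divides the class of $M$ in $K_1 \cong \Z$.
\end{thm}

The only proof we know in the literature is the original one, which deduces the first theorem from the second and proves the second in two stages. The commutative case is handled by an induction over invariant subsets of the sphere, with two six-term exact sequences at each step. It is then carried over to $C(\Sp^{2n-1}_\rho)$ by applying M. Rieffel's deformation (\cite{ri93}) to a fixed point algebra and invoking a $KK$-equivalence theorem of A. Sangha (\cite{sa11}).

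We work directly in $C(\Sp^{2n-1}_\rho)$, using the fact that each $z_j$ is central up to a rotation. Because of this, the standard generator $Z$ of $K_1$ intertwines two direct sums of rotated copies of any matrix $M$. Rotations do not affect Toeplitz indices, so a comparison of the two sides gives the formula
\begin{equation}\label{eq:introformula}
\deg_g(M) \prod_{j=1}^n (1 - g_j) = \tr V_g - \tr U_g
\end{equation}
of Theorem \ref{thm:formula}. Here $g$ ranges over a finite group of rotations, $M$ is an invertible matrix with $V_g R_g(M) U_g^* = M$ for representations $U$ and $V$, and $\deg_g(M)$ is the degree computed with traces of $g$ in place of dimensions. Both theorems follow by summing $\deg_g$ over the group.

Section \ref{sec:spheres} constructs $Z$, section \ref{sec:degree} defines $\deg_g$, and section \ref{sec:BU} proves (\ref{eq:introformula}) and its consequences. The tools are the Fuglede-Putnam theorem and the elementary properties of the Fredholm index. The one fact quoted from \cite{na97} is that $K_1(C(\Sp^{2n-1}_\rho))$ is infinite cyclic, and it serves only to translate statements about indices into statements about $K_1$.

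Several ingredients come from earlier work. The Toeplitz operators, the generator $Z$, and the commutation relation between $z_i^*$ and $z_j$ are due to Natsume and Olsen, though we derive what we need about them. The use of the homogeneity of $Z$ to study $\Phi(Z)$ is Passer's. The product in (\ref{eq:introformula}) is the character of a $K$-theoretic Euler class. Comparing such classes to constrain the degree of an equivariant map is a classical method in topology, found in work of M. F. Atiyah and D. O. Tall (\cite{at69}; see also \cite{li84}). Formula (\ref{eq:introformula}) has the shape of the Atiyah-Bott formula for one isolated fixed point (\cite{at68}), and a general equivariant index theorem for Toeplitz operators on ordinary contact manifolds is given by A. Gorokhovsky and E. van Erp in \cite{go26}. What we add is the identity (\ref{eq:key}), which lets the Euler class method run on the noncommutative spheres without a Thom isomorphism or an index theorem.

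\section{Natsume-Olsen Spheres}\label{sec:spheres}

Let $\rho$ be an $n \times n$ matrix with $|\rho_{ij}| = 1$, $\rho_{ji} = \overline{\rho_{ij}}$, and $\rho_{ii} = 1$.

\begin{defn}[\cite{na97}]
The sphere $C(\Sp^{2n-1}_\rho)$ is the universal unital $C^*$-algebra on normal generators $z_1, \ldots, z_n$ such that
\[
z_j z_i = \rho_{ij} z_i z_j, \qquad z_1 z_1^* + \ldots + z_n z_n^* = 1.
\]
\end{defn}

The torus $\T^n$ acts on this algebra by the rotations $R_t: z_j \mapsto t_j z_j$. Homomorphisms are always applied to matrices entry by entry. We write $\varepsilon_1, \ldots, \varepsilon_n$ for the standard basis of $\Z^n$, and we use the multi-index notation $t^m = t_1^{m_1} \cdots t_n^{m_n}$ and $|m| = m_1 + \ldots + m_n$. Let $\sigma_j$ be the rotation given by the $j$th row of $\rho$, so that $\sigma_j(z_i) = \rho_{ji} z_i$, and put $\sigma^m = \sigma_1^{m_1} \cdots \sigma_n^{m_n}$.

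\begin{lem}\label{lem:central}
Every $a \in C(\Sp^{2n-1}_\rho)$ satisfies $a z_j = z_j \sigma_j(a)$ and $\sigma_j(a) z_j^* = z_j^* a$.
\end{lem}
\begin{proof}
The elements which satisfy the first equation form a closed unital subalgebra, and it contains each $z_i$ by definition. The Fuglede-Putnam theorem (\cite{pu51}) states that if $x$ and $y$ are normal and $xb = by$, then $x^* b = b y^*$. So the subalgebra contains each $z_i^*$ as well, and it is the whole algebra. The second equation is the adjoint of the first, applied to $a^*$.
\end{proof}

Let $\Lambda_+$ and $\Lambda_-$ consist of those $s \in \{0,1\}^n$ for which $|s|$ is even and odd, respectively.

\begin{lem}\label{lem:Z}
There is a unitary matrix $Z = (Z_{r,s})_{r \in \Lambda_+,\, s \in \Lambda_-}$ over $C(\Sp^{2n-1}_\rho)$ with
\begin{equation}\label{eq:pattern}
Z_{r,s} \in \begin{cases} \C z_j & \text{if } s = r + \varepsilon_j, \\ \C z_j^* & \text{if } s = r - \varepsilon_j, \\ \{0\} & \text{otherwise.} \end{cases}
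\end{equation}
\end{lem}
\begin{proof}
Starting from the $1 \times 1$ matrix $D_0 = 0$, define self-adjoint matrices
\[
D_j = \left[ \begin{array}{cc} D_{j-1} & z_j I \\ z_j^* I & -\sigma_j(D_{j-1}) \end{array} \right].
\]
Index the rows and columns of $D_j$ by $\{0,1\}^j$, with the last coordinate selecting the block. The off-diagonal blocks of $D_j^2$ vanish by Lemma \ref{lem:central}. Since rotations fix each $z_i z_i^*$, induction gives $D_j^2 = (z_1 z_1^* + \ldots + z_j z_j^*) I$, so $D_n$ is unitary. Also by induction, the entries of $D_n$ follow the pattern (\ref{eq:pattern}) for all $r, s \in \{0,1\}^n$. Listing $\Lambda_+$ before $\Lambda_-$ therefore puts $D_n$ in the form $\left[ \begin{smallmatrix} 0 & Z \\ Z^* & 0 \end{smallmatrix} \right]$, and this $Z$ is as required.
\end{proof}

\begin{exam}
For $n = 1$ we get $Z = z_1$. For $n = 2$, with rows $00, 11$ and columns $10, 01$, we get
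\[
Z = \left[ \begin{array}{cc} z_1 & z_2 \\ z_2^* & -\rho_{12} z_1^* \end{array} \right].
\]
\end{exam}

The scalars in $Z$ will never be needed. The pattern (\ref{eq:pattern}), together with Lemma \ref{lem:central}, already shows that for all $t \in \T^n$ and $a \in C(\Sp^{2n-1}_\rho)$,
\begin{align}
R_t(Z_{r,s}) &= t^{s-r} Z_{r,s}, \label{eq:homog} \\
\sigma^r(a) \, Z_{r,s} &= Z_{r,s} \, \sigma^s(a). \label{eq:intertwine}
\end{align}

\section{Toeplitz Operators and Degree}\label{sec:degree}

Let $H = \ell^2(\N^n)$, where $\N = \{0, 1, \ldots\}$, with its orthonormal basis $(e_m)$. Define weighted shifts $S_1, \ldots, S_n$ and unitaries $W_t$, $t \in \T^n$, by
\[
S_j e_m = \Big( \prod_{i<j} \rho_{ij}^{m_i} \Big) \sqrt{\frac{m_j + 1}{|m| + n}} \; e_{m + \varepsilon_j}, \qquad W_t e_m = t^m e_m.
\]
Evaluation on the basis gives $S_j S_i = \rho_{ij} S_i S_j$ and $\sum_j S_j^* S_j = 1$. The operator $S_j^* S_j - S_j S_j^*$ is diagonal, and it is compact because its entry at $m \neq 0$ is
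\[
\frac{m_j + 1}{|m| + n} - \frac{m_j}{|m| + n - 1} \in \Big[ 0, \frac{1}{|m| + n} \Big].
\]
Hence $z_j \mapsto S_j$ defines a unital $*$-homomorphism $\tau$ from $C(\Sp^{2n-1}_\rho)$ to the Calkin algebra of $H$.

We say that a bounded operator $T$ on $H \otimes \C^d$ has \textit{symbol} $M \in M_d(C(\Sp^{2n-1}_\rho))$ if its class modulo the compacts is $\tau(M)$. In that case $(W_t \otimes I) T (W_t \otimes I)^*$ has symbol $R_t(M)$, since $W_t S_j W_t^* = t_j S_j$. If $M$ is invertible, then $T$ is Fredholm, and
\[
\deg(M) = -\ind T = \dim \ker T^* - \dim \ker T
\]
defines a homomorphism $\deg: K_1(C(\Sp^{2n-1}_\rho)) \to \Z$.

Now fix a finite subgroup $G$ of $\T^n$.

\begin{defn}
Let $U$ and $V$ be unitary representations of $G$ on $\C^d$. A matrix $M \in GL_d(C(\Sp^{2n-1}_\rho))$ has \textit{type} $(U, V)$ if $V_g R_g(M) U_g^* = M$ for all $g \in G$.
\end{defn}

Given such an $M$, let $G$ act on the domain $H \otimes \C^d$ by $W \otimes U$ and on the codomain by $W \otimes V$. If $T_0$ has symbol $M$, then so does each $(W_g \otimes V_g) T_0 (W_g \otimes U_g)^*$. The average $T$ of these operators has symbol $M$ and intertwines the two actions. It is thus a direct sum of Fredholm operators $T_\chi$ between the eigenspaces belonging to the characters $\chi \in \widehat{G}$, and we set
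\begin{equation}\label{eq:degg}
\deg_g(M) = \tr(g|_{\ker T^*}) - \tr(g|_{\ker T}) = -\sum_{\chi \in \widehat{G}} \chi(g) \ind T_\chi.
\end{equation}
Any other intertwiner with symbol $M$ gives the same number, as it changes each $T_\chi$ by a compact operator. Note that $\deg_1(M) = \deg(M)$, and that $\deg_g(M)$ depends on the chosen type as well as on $M$.

\begin{lem}\label{lem:rules}
Suppose $M$ has type $(U, V)$.
\begin{enumerate}
\item\label{it:sum} The sum $\sum_{g \in G} \deg_g(M)$ is an integer multiple of $|G|$.
\item\label{it:add} If $N$ has type $(V, V')$, then $NM$ has type $(U, V')$ and $\deg_g(NM) = \deg_g(N) + \deg_g(M)$. Also, $\deg_g$ is additive on direct sums.
\item\label{it:tensor} If $Q$ is a finite-dimensional unitary representation of $G$ and $M \otimes I$ is given the type $(U \otimes Q, V \otimes Q)$, then $\deg_g(M \otimes I) = \tr Q_g \cdot \deg_g(M)$. The same holds with the tensor factors reversed.
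\item\label{it:rotate} For any $t \in \T^n$, $R_t(M)$ has type $(U, V)$ and $\deg_g(R_t(M)) = \deg_g(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two claims follow from the last expression in (\ref{eq:degg}), because $\sum_g \chi(g)$ is $0$ or $|G|$ and the Fredholm index is additive. For the third, use the operator $T \otimes I$, which tensors both kernels with $Q$. For the fourth, conjugate $T$ by the unitary $W_t \otimes I$, which commutes with both actions of $G$.
\end{proof}

Put $Q^\pm_t = \diag(t^s)_{s \in \Lambda_\pm}$. Equation (\ref{eq:homog}) shows that $Z$ has type $(Q^-, Q^+)$, and we have
\begin{equation}\label{eq:euler}
\tr Q^+_t - \tr Q^-_t = \sum_{s \in \{0,1\}^n} (-1)^{|s|} t^s = \prod_{j=1}^n (1 - t_j).
\end{equation}
The degree of $Z$ comes from the familiar dimension count for a graded Koszul complex (compare W. Arveson's work \cite{ar02} on commuting operators).

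\begin{prop}\label{prop:degZ}
Any unitary $Z$ with the pattern (\ref{eq:pattern}) has $\deg_g(Z) = 1$ for all $g \in G$.
\end{prop}
\begin{proof}
Substituting $S_j$ for $z_j$ and $S_j^*$ for $z_j^*$ produces a Fredholm operator $T: H \otimes \C^{\Lambda_-} \to H \otimes \C^{\Lambda_+}$ with symbol $Z$. Let $(f_s)$ denote the standard bases of $\C^{\Lambda_\pm}$, and for $p \in \N^n$ put
\[
H_p^\pm = \operatorname{span} \{ e_m \otimes f_s : s \in \Lambda_\pm, \ m + s = p \}.
\]
By (\ref{eq:pattern}), $T$ is the orthogonal direct sum of maps $T_p: H_p^- \to H_p^+$. On both of these spaces $g$ acts as the scalar $g^p$, so $T$ is an intertwiner. The spaces are finite-dimensional, so
\[
\dim \ker T_p^* - \dim \ker T_p = \dim H_p^+ - \dim H_p^- = \sum_{s \in \{0,1\}^n, \ s \leq p} (-1)^{|s|}.
\]
This alternating sum runs over the subsets of the support of $p$. It equals $1$ for $p = 0$ and vanishes otherwise. Multiplying by $g^p$ and summing over $p$ gives $\deg_g(Z) = 1$.
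\end{proof}

In particular, $\deg$ maps the infinite cyclic group $K_1(C(\Sp^{2n-1}_\rho))$ onto $\Z$. It is therefore an isomorphism which sends $[Z]$ to $1$, and every unital $*$-homomorphism $\Phi: C(\Sp^{2n-1}_\rho) \to C(\Sp^{2n-1}_\omega)$ has
\[
\deg \Phi = \deg(\Phi(Z)).
\]

\noindent \textit{Remark.} This is the identification $K_1 \cong \Z$ used in \cite{pa16}, sign included. The generator there is a unitary built from $z_1$ by steps of the form $Y \mapsto \left[ \begin{smallmatrix} Y & z_j E \\ -z_j^* F & Y^* \end{smallmatrix} \right]$, with $E$ and $F$ scalar diagonal matrices. If $Y$ has row labels $r$ and column labels $s$, label the new rows by $(r,0), (s,1)$ and the new columns by $(s,0), (r,1)$. The pattern (\ref{eq:pattern}) is then preserved, so that generator also has degree $1$.

\section{The Noncommutative Borsuk-Ulam Theorem}\label{sec:BU}

We now come to the computation on which everything rests.

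\begin{thm}\label{thm:formula}
Let $G$ be a finite subgroup of $\T^n$, and let $M \in GL_d(C(\Sp^{2n-1}_\rho))$ have type $(U, V)$. Then for every $g \in G$,
\[
\deg_g(M) \prod_{j=1}^n (1 - g_j) = \tr V_g - \tr U_g.
\]
\end{thm}
\begin{proof}
Form the block diagonal matrices $M_\pm = \bigoplus_{s \in \Lambda_\pm} \sigma^s(M)$, and give them the types $(U \otimes Q^\pm, V \otimes Q^\pm)$. The summand at $s$ is a rotation of $M$ whose type has been tensored with the character $g \mapsto g^s$, so Lemma \ref{lem:rules} gives $\deg_g(M_\pm) = \tr Q^\pm_g \cdot \deg_g(M)$. Applying (\ref{eq:intertwine}) to each entry of $M$ shows that
\begin{equation}\label{eq:key}
M_+ \, (I_d \otimes Z) = (I_d \otimes Z) \, M_-.
\end{equation}
Give $I_d \otimes Z$ the type $(U \otimes Q^-, U \otimes Q^+)$ on the left side and the type $(V \otimes Q^-, V \otimes Q^+)$ on the right side. Both products then have type $(U \otimes Q^-, V \otimes Q^+)$. Taking $\deg_g$ of each, by Lemma \ref{lem:rules} and Proposition \ref{prop:degZ}, we find
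\[
\tr Q^+_g \cdot \deg_g(M) + \tr U_g = \tr V_g + \tr Q^-_g \cdot \deg_g(M).
\]
By (\ref{eq:euler}), this is the claim.
\end{proof}

From here on, $G$ is the cyclic group of order $k$ generated by $\alpha = (\alpha_1, \ldots, \alpha_n)$. Since the $\alpha_j$ are primitive, $\prod_j (1 - g_j) \neq 0$ for every $g \neq 1$ in $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By equivariance, the unitary $\Phi(Z)$ over $C(\Sp^{2n-1}_\omega)$ has type $(Q^-, Q^+)$. Theorem \ref{thm:formula} and (\ref{eq:euler}) give $\deg_g(\Phi(Z)) = 1$ for each $g \neq 1$. Summing over $G$ by Lemma \ref{lem:rules}(\ref{it:sum}), we get $\deg \Phi + (k - 1) \in k\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Regard $U$ as the representation $\alpha^l \mapsto U^l$ of $G$, so that $M$ has type $(U, U)$. Theorem \ref{thm:formula} gives $\deg_g(M) = 0$ for each $g \neq 1$. Summing over $G$, we get $\deg(M) \in k\Z$.
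\end{proof}

The nonexistence results of \cite{pa16} follow by the usual contraction of the equator, which we include for completeness. The even sphere $C(\Sp^{2n}_\rho)$ is presented in the same way as $C(\Sp^{2n-1}_\rho)$, but with an additional central self-adjoint generator $x$ and the sphere relation $x^2 + \sum_j z_j z_j^* = 1$. In every dimension, the antipodal map changes the sign of all generators.

\begin{cor}[Passer]
No unital $*$-homomorphism $C(\Sp^{l-1}_\rho) \to C(\Sp^{l}_\omega)$ intertwines the antipodal maps. No unital $*$-homomorphism $C(\Sp^{2n-3}_\rho) \to C(\Sp^{2n-1}_\omega)$ intertwines $R_{(\alpha_1, \ldots, \alpha_{n-1})}$ and $R_\alpha$.
\end{cor}
\begin{proof}
Suppose $\Psi$ is such a map. For $c \in [0,1]$, put $c' = \sqrt{1 - c^2}$, and let $\rho'$ be $\rho$ with a final row and column of ones attached. In the three cases $l = 2n$, $l = 2n - 1$, and the second claim, define $\pi_c$ respectively by
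\[
\begin{array}{ll}
\pi_c: C(\Sp^{2n}_\omega) \to C(\Sp^{2n-1}_\omega), & \quad x \mapsto c', \\[3pt]
\pi_c: C(\Sp^{2n-1}_{\rho'}) \to C(\Sp^{2n-2}_\rho), & \quad z_n \mapsto cx + ic', \\[3pt]
\pi_c: C(\Sp^{2n-1}_{\rho'}) \to C(\Sp^{2n-3}_\rho), & \quad z_n \mapsto c',
\end{array}
\]
with $z_j \mapsto c z_j$ on the remaining generators. Let $\Phi_c$ be $\pi_c \circ \Psi$ in the first case and $\Psi \circ \pi_c$ in the others. This is a pointwise continuous path of unital $*$-homomorphisms between spheres of dimension $2n - 1$. Since $\Phi_0$ is scalar-valued, $\deg \Phi_1 = \deg \Phi_0 = 0$. But $\Phi_1$ is equivariant, contrary to Theorem \ref{thm:main}.
\end{proof}

Homomorphisms which intertwine two different rotations were studied by A. Chirvasitu and Passer in \cite{ch18}. To determine the residue of the degree on deformed spheres, their approach calls for one equivariant map whose degree is already known (\cite{ch18}, Remark 3.20). For our rotation $R_\alpha$ on the codomain, Theorem \ref{thm:formula} gives the residue without such an example.

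\begin{cor}
Let $q_1, \ldots, q_n$ be positive integers and put $\beta = (\alpha_1^{q_1}, \ldots, \alpha_n^{q_n})$. If a unital $*$-homomorphism $\Phi: C(\Sp^{2n-1}_\rho) \to C(\Sp^{2n-1}_\omega)$ satisfies $\Phi \circ R_\beta = R_\alpha \circ \Phi$, then $\deg \Phi \equiv q_1 \cdots q_n \pmod k$.
\end{cor}
\begin{proof}
With $h(g) = (g_1^{q_1}, \ldots, g_n^{q_n})$, the matrix $\Phi(Z)$ has type $(Q^- \circ h, Q^+ \circ h)$. By Theorem \ref{thm:formula} and (\ref{eq:euler}), $\deg_g(\Phi(Z))$ agrees for $g \neq 1$ with
\[
P(g) = \prod_{j=1}^n \big( 1 + g_j + \ldots + g_j^{q_j - 1} \big).
\]
Both functions of $g$ are integer combinations of characters, so their sums over $G$ lie in $k\Z$. The difference of these sums is $\deg \Phi - P(1) = \deg \Phi - q_1 \cdots q_n$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ar02}
William Arveson.
\newblock The Dirac operator of a commuting $d$-tuple.
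\newblock {\em J. Funct. Anal.}, 189(1):53--79, 2002.

\bibitem{at68}
M.~F. Atiyah and R.~Bott.
\newblock A Lefschetz fixed point formula for elliptic complexes. II. Applications.
\newblock {\em Ann. of Math. (2)}, 88:451--491, 1968.

\bibitem{at69}
M.~F. Atiyah and D.~O. Tall.
\newblock Group representations, $\lambda$-rings and the $J$-homomorphism.
\newblock {\em Topology}, 8:253--297, 1969.

\bibitem{ch18}
Alexandru Chirvasitu and Benjamin Passer.
\newblock Invariants in noncommutative dynamics. arXiv:1804.01434.

\bibitem{go26}
Alexander Gorokhovsky and Erik van Erp.
\newblock Toeplitz operators on contact manifolds and equivariant $K$-homology. arXiv:2603.23191.

\bibitem{li84}
Arunas Liulevicius.
\newblock Borsuk-Ulam theorems and $K$-theory degrees of maps.
\newblock In {\em Algebraic topology, Aarhus 1982}, volume 1051 of {\em Lecture Notes in Math.}, pages 610--619. Springer, Berlin, 1984.

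\bibitem{na97}
T.~Natsume and C.~L. Olsen.
\newblock Toeplitz operators on noncommutative spheres and an index theorem.
\newblock {\em Indiana Univ. Math. J.}, 46(4):1055--1112, 1997.

\bibitem{pa16}
Benjamin~W. Passer.
\newblock A noncommutative Borsuk-Ulam theorem for Natsume-Olsen spheres.
\newblock {\em J. Operator Theory}, 75(2):337--366, 2016. arXiv:1503.01822.

\bibitem{pu51}
C.~R. Putnam.
\newblock On normal operators in Hilbert space.
\newblock {\em Amer. J. Math.}, 73:357--362, 1951.

\bibitem{ri93}
Marc~A. Rieffel.
\newblock Deformation quantization for actions of $\mathbf{R}^d$.
\newblock {\em Mem. Amer. Math. Soc.}, 106(506), 1993.

\bibitem{sa11}
Amandip Sangha.
\newblock $KK$-fibrations arising from Rieffel deformations. arXiv:1109.5968.

\end{thebibliography}
\end{document}
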